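\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\Ot}{\mathcal O_2}
\newcommand{\Se}{\mathcal S_\eps}
\newcommand{\Pe}{\mathbb P_\eps}
\newcommand{\Err}{\mathcal E_\eps}
\newcommand{\Ain}{A_{\rm in}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[KP-II approximation in all directions]{The KP-II approximation for two-dimensional FPU systems: all directions and sharp error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study long, small, transversely modulated waves in the vector Fermi--Pasta--Ulam (FPU) system on the square lattice. For every direction of propagation and all spring constants, we prove that these waves follow a Kadomtsev--Petviashvili (KP-II) equation, or a coupled pair of such equations, on arbitrary bounded intervals of the slow time. The initial profile is any function in $H^s(\R^2)$ with $s>1$, with no condition on its antiderivatives, or a generic function in $L^2(\R^2)$. For Schwartz profiles we determine the exact order of the relative error, apart from degenerate cases. It is $\eps^{1/3}$, $\eps^{1/2}$, $\eps$, or $\eps^{5/3}$, depending on the direction and on two moments of the profile. We also show that one corrector restores, in all but at most eight directions, the accuracy previously known in the directions of symmetry.
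\end{abstract}

\maketitle

\section{Introduction}

The Fermi--Pasta--Ulam (FPU) chain consists of equal masses joined by identical anharmonic springs. Its waves of amplitude $\eps^2$ and length $\eps^{-1}$ follow the Korteweg--de Vries equation for times of order $\eps^{-3}$. This was proved for smooth data in \cite{SW} and for data in $H^s$, $s>3/4$, in \cite{HKY}. Recent work reaches $L^2$ data \cite{KL} and longer times \cite{HJ}.

On a planar lattice, a modulation on the transverse scale $\eps^{-2}$ leads formally to the Kadomtsev--Petviashvili (KP-II) equation \cite{DEWZ}. The periodic setting was treated rigorously in \cite{GP}, and the KP-II limit was used in \cite{Y} to study the stability of line solitary waves.

Two results on the infinite lattice are closest to the present work. Hristov and Pelinovsky \cite{HP} considered the vector FPU system. They obtained an $\ell^2$ error of order $\eps^{5/2}$ for waves along the axes, and along the diagonal under two relations between the spring constants. They left other directions and parameters as an open problem. Pelinovsky and Schneider \cite{PS} considered arbitrary directions in the scalar FPU system. Their result uses a corrector whose regularity is assumed, and they left open whether this assumption can be met by decaying solutions. Both papers require the initial profile to satisfy, in normalized variables,
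\begin{equation}\label{old}
\Ain,\ \partial_\xi^{-2}\partial_\eta^2\Ain\in H^9,\qquad
\partial_\xi^{-1}\partial_\eta^2\big(\partial_\xi^{-2}\partial_\eta^2\Ain+\Ain^2\big)\in H^3 .
\end{equation}
For continuous models, the singular symbol of the KP equation is known to cause slow convergence and to invite constraints of this kind \cite{GS,BYL,LS}.\footnote{The bibliography of \cite{Y} also lists a paper entitled \emph{Long-wave limit and solitary waves of the two-dimensional vector Fermi--Pasta--Ulam--Tsingou system}, which we could not consult. Our comparisons are with \cite{HP,PS}.}

{\em We prove the KP-II approximation for the vector FPU system in every direction, for all parameters, and without the constraints \eqref{old}, and we determine the size of its error.}

The model is that of \cite{HP}. The particle at $z\in\Z^2$ has displacement $q(z)\in\R^2$. Horizontal and vertical springs have the energies
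\[
V_1(a)=\tfrac12(c_1^2a_1^2+c_2^2a_2^2)+U_1(a),\qquad V_2(a_1,a_2)=V_1(a_2,a_1),
\]
with cubic parts $U_1(a)=\frac13\alpha_1a_1^3+\frac12\alpha_2a_1a_2^2$ and $U_2(a_1,a_2)=U_1(a_2,a_1)$. Here $c_1,c_2>0$ and $\alpha_1,\alpha_2\in\R$ are arbitrary. Let $\mathbf i_1,\mathbf i_2$ be the standard basis and $\nabla_lg(z)=g(z+\frac12\mathbf i_l)-g(z-\frac12\mathbf i_l)$. The strains $u_l=\nabla_lq$ live on the midpoints $\Z^2+\frac12\mathbf i_l$ of the springs, and $p=\dot q$ lives on $\Z^2$. With primes denoting gradients, the state $w=(u_1,u_2,p)$ satisfies
\begin{equation}\label{fpu}
\dot u_l=\nabla_lp\quad(l=1,2),\qquad \dot p=\sum_l\nabla_lV_l'(u_l).
\end{equation}
We write $\|w\|$ for the $\ell^2$ norm.

Fix a unit vector $e=(e_1,e_2)$, the direction of the wave. Put $M_1=\diag(c_1^2,c_2^2)$, $M_2=\diag(c_2^2,c_1^2)$, and
\begin{gather*}
c^2=e\cdot M_1e,\qquad f=c^{-2}(-c_2^2e_2,\,c_1^2e_1),\qquad b=c_1c_2/c,\\
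\beta=c_1^2e_1^4+c_2^2e_2^4,\qquad \beta_1=b^2e_1e_2(e_2^2-e_1^2).
\end{gather*}
Then $\det(e,f)=1$, $f\cdot M_1e=0$, and $f\cdot M_1f=b^2$. The slow variables are
\begin{equation}\label{slow}
\xi=\eps(e\cdot z-ct),\qquad \eta=\eps^2f\cdot z,\qquad \tau=\eps^3t.
\end{equation}
This frame moves with the group velocity $v=M_1e/c$. For a profile $W(\xi,\eta,\tau)\in(\R^2)^3$, let $\Se W$ be the lattice state obtained by evaluating $\eps^2W$ at \eqref{slow}, each component on its own grid.

Let $\Pi=\diag(1,0)$ if $c_1\ne c_2$, and let $\Pi$ be the identity if $c_1=c_2$. With $P=e_1^3U_1+e_2^3U_2$, the amplitude equation for $A=(A_1,A_2)=\Pi A$ is
\begin{equation}\label{kp}
2c\,\partial_\tau A+\frac{\beta}{12}\partial_\xi^3A+b^2\partial_\xi^{-1}\partial_\eta^2A+\partial_\xi\Pi P'(A)=0,\qquad A|_{\tau=0}=\Ain .
\end{equation}
It is understood in Duhamel form. For $c_1\neq c_2$ it is the KP-II equation for $A_1$, with nonlinear term $\alpha_1e_1^3\partial_\xi(A_1^2)$. Waves of the other polarization are mirror images of these under the exchange of the two axes. For $c_1=c_2$, \eqref{kp} is a coupled pair of KP-II equations.

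The leading-order profile is $J^0A=(e_1A,e_2A,-cA)$. An approximation $w_\eps^{\rm KP}$ built from it has norm of order $\eps^{1/2}$. For a family of solutions $w_\eps$ of \eqref{fpu} we therefore consider the relative errors
\[
\Err(t)=\eps^{-1/2}\|w_\eps(t)-w^{\rm KP}_\eps(t)\|,\qquad \Err^*=\sup_{0\le t\le\tau_0\eps^{-3}}\Err(t).
\]
Throughout, $\tau_0>0$ is arbitrary. Negative times are handled in the same way.

\begin{theorem}\label{thm1}
Let $A$ solve \eqref{kp} with $\Ain=\Pi\Ain\in H^s(\R^2)$, $s>1$, and let $w^{\rm KP}_\eps=\Se J^0A$. There is $C_1>0$ with the following property. If $\Err(0)$ is bounded, then $w_\eps$ exists globally for small $\eps$, and
\[
\limsup_{\eps\to0}\Err^*\le C_1\limsup_{\eps\to0}\Err(0).
\]
The same holds if $w^{\rm KP}_\eps$ is a finite sum of such waves, or of their mirror images, with arbitrary directions and pairwise distinct group velocities.
\end{theorem}

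The range $s>1$ is the whole range in which functions in $H^s(\R^2)$ have point values. For rougher profiles we first apply the Fourier projection $\Pe$ onto the frequencies which correspond under \eqref{slow} to the Brillouin zone $(-\pi,\pi)^2$.

\begin{corollary}\label{cor}
There is a dense $G_\delta$ subset $\mathcal G$ of $\Pi L^2(\R^2)$, containing $\Pi H^s(\R^2)$ for all $s>1$, with the following property. If $\Ain\in\mathcal G$, $w^{\rm KP}_\eps=\Se\Pe J^0A$, and $\Err(0)\to0$, then $\Err^*\to0$ for every $\tau_0$.
\end{corollary}

\begin{remark}
If $c_1=c_2$, then \eqref{kp} reduces to a scalar equation along any vector $a$ with $P'(a)$ parallel to $a$. For $e_1=e_2$, the vector $a=(1,1)$ works for all $\alpha_1,\alpha_2$. If $c_1=c_2$ and $\alpha_2=2\alpha_1$, then displacements parallel to $(1,1)$ solve the scalar FPU system of \cite{PS}. Our results therefore cover that system as well.
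\end{remark}

To state the rates, we sort nonzero data into four classes.
\begin{itemize}
\item[$m=0$:] $\Ain$ is a Schwartz function and $\int\Ain\,d\xi\not\equiv0$.
\item[$m=1$:] $\Ain$ is a Schwartz function, $\int\Ain\,d\xi\equiv0$, and $\int\xi\Ain\,d\xi\not\equiv0$.
\item[$m=2$:] $\Ain$ is a Schwartz function and both integrals vanish identically.
\item[$m=3$:] $A$ and $\partial_\xi^{-2}\partial_\eta^2A$ belong to $C^1([0,\tau_0],H^N)$ for every $N$.
\end{itemize}
The last class is the smooth version of the regularity derived from \eqref{old} in \cite[Lemma 1]{HP}. We also distinguish three configurations.
\begin{itemize}
\item[(S)] The symmetric cases of \cite{HP}: either $e_2=0$ and $A_2\equiv0$; or $c_1=c_2$, $\alpha_2=2\alpha_1$, $e_1=e_2$, and $A_1\equiv A_2$.
\item[(D)] The resonant diagonal: $|e_1|=|e_2|$, $c_1\ne c_2$, and $\alpha_2\neq0$.
\item[(G)] All other cases.
\end{itemize}
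Put $D=\partial_\xi^{-1}\partial_\eta A$ for $m\ge1$ and $D=0$ for $m=0$, and define
\[
J^1_\eps A=J^0A+\eps(f_1D,f_2D,0),\qquad F^\perp=\Pi\sum_le_l^2f_lU_l'(A).
\]

\begin{theorem}\label{thm2}
Let $A$ be of class $m$, let $w_\eps^{\rm KP}=\Se J^1_\eps A$, and let $\rho$ be given by
\[
\begin{array}{c|cccc}
 & m=0 & m=1 & m=2 & m=3\\ \hline
{\rm (S)} & 1/3 & 1 & 5/3 & 2\\
{\rm (G)} & 1/3 & 1 & 1 & 1\\
{\rm (D)} & 1/3 & 1/2 & 1/2 & 1/2
\end{array}
\]
{\rm (a)} If $\Err(0)=O(\eps^\rho)$, then $\Err^*=O(\eps^\rho)$.

\noindent{\rm (b)} Every family of solutions of \eqref{fpu} on $[0,\tau_0\eps^{-3}]$, whatever its initial data, satisfies $\liminf_{\eps\to0}\eps^{-\rho}\Err^*>0$ in each of the following cases:
\begin{itemize}
\item $m\le1$;
\item {\rm (D)};
\item {\rm (S)} with $m=2$ and $\alpha_1\neq0$;
\item {\rm (G)} with $m\ge2$ and $\iint F^\perp|_{\tau=0}\,d\xi\,d\eta\ne0$.
\end{itemize}
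For $c_1\ne c_2$, the condition on $F^\perp$ is equivalent to $\alpha_1e_1e_2\neq0$.
\end{theorem}

\begin{remark}
The entry $\rho=2$ is the bound $\eps^{5/2}$ of \cite{HP}. It refers to an ansatz that retains the corrections of relative size $\eps$, such as the transverse strain; these cannot be dropped at that accuracy. Part {\rm (b)} shows that, for $\alpha_1\ne0$, no nonzero Schwartz profile attains this bound in {\rm (S)}. It also shows that the bound fails in oblique directions, even in the class $m=3$.
\end{remark}

The loss in oblique directions can be repaired. For $m\geq1$ put
\begin{equation}\label{Gamma}
\Gamma_0=\sum_le_l^2f_l\big[\partial_\eta U_l'(A)+\partial_\xi(U_l''(A)D)\big],\qquad
\Gamma=\frac{\beta_1}{3}\partial_\xi^2\partial_\eta A+\Pi\Gamma_0 .
\end{equation}
Let $A^{(1)}=\Pi A^{(1)}$ solve the linearized equation
\begin{equation}\label{lkp}
\Big(2c\,\partial_\tau+\frac{\beta}{12}\partial_\xi^3+b^2\partial_\xi^{-1}\partial_\eta^2\Big)A^{(1)}+\partial_\xi\Pi P''(A)A^{(1)}=-\Gamma
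\end{equation}
with zero initial data. A corrector of this type was introduced in \cite{PS}. We need no assumption on it.

\begin{theorem}\label{thm3}
Let $A$ be of class $m\in\{2,3\}$. If $c_1\neq c_2$, assume that $|e_1|\ne|e_2|$ and $c_1^2|e_1|\ne c_2^2|e_2|$. Then \eqref{lkp} has a solution in $C([0,\tau_0],H^N)$ for all $N$. Theorem \ref{thm2}{\rm (a)} holds for $w^{\rm KP}_\eps=\Se(J_\eps^1A+\eps J^0A^{(1)})$, with $\rho=5/3$ if $m=2$ and $\rho=2$ if $m=3$.
\end{theorem}

\begin{remark}
The hypotheses on $\Err(0)$ in all three theorems can be met by strains of a displacement field, that is, with $\nabla_2u_1=\nabla_1u_2$. The state $w^+(0)$ of Section \ref{sec3} is an example.
\end{remark}

In \cite{HP,PS} the residual of an ansatz is made small at each time, which is what forces \eqref{old}. We instead solve the linear lattice equations with the nonlinear force of the KP-II wave as a source. The resulting explicit oscillatory integrals bound the true error from above and from below. The Fourier setting follows \cite{PS}, and averaging without a rate is in the spirit of \cite{BYL}. The energy estimate is the relative energy method \cite{Da}, used for FPU systems in \cite{SW,HP}.

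Section \ref{sec2} collects preliminary results. Sections \ref{sec3}, \ref{sec4}, and \ref{sec5} prove Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3}. Section \ref{sec6} states what remains open.

\section{Preliminary results}\label{sec2}

Let $\zeta=(\kappa,\lambda)$ be dual to $(\xi,\eta)$ and let $\jb{\zeta}=(1+|\zeta|^2)^{1/2}$. For $a\in\R$ put
\[
I[a,\phi](\tau)=\int_0^\tau e^{-i(\tau-\sigma)a}\phi(\sigma)\,d\sigma .
\]
With $F=P'(A)$, equation \eqref{kp} means
\begin{equation}\label{duh}
\hat A=e^{-i\tau\Omega}\hat A_{\rm in}-\frac{i\kappa}{2c}I[\Omega,\Pi\hat F],\qquad
\Omega=\frac1{2c}\Big(\frac{b^2\lambda^2}{\kappa}-\frac{\beta\kappa^3}{12}\Big).
\end{equation}

\begin{proposition}[\cite{B}; see also \cite{MST,Ha}]\label{wp}
For $s\ge0$ and $\Ain\in\Pi H^s(\R^2)$, equation \eqref{kp} has a global solution $A\in C(\R,H^s)$, unique in the corresponding Bourgain space. Additional Sobolev regularity of $\Ain$ persists. The map $\Ain\mapsto A$ is continuous from $H^s$ to $C([0,\tau_0],H^s)$. If $s>1$, then $\Ain\mapsto\partial_\xi A$ is continuous from $H^s$ to $L^1([0,\tau_0],L^\infty)$.
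\end{proposition}

For the scalar equation, the solution is constructed by contraction in a Bourgain space and continued by conservation of the $L^2$ norm. The same proof applies to the coupled pair. Both components have the same linear part, so the bilinear estimate for $\partial_\xi(uv)$ applies to each term. The $L^2$ norm is conserved because $\iint A\cdot\partial_\xi P'(A)=0$.

For the last assertion, the Strichartz estimates (\cite{Sa}, \cite[Theorem 3.1]{Ha}) embed the Bourgain space in $L^{p_1}([0,\tau_0],W^{s,p_2})$ whenever $1/p_1+1/p_2=1/2$ and $p_2<\infty$. Take $(s-1)p_2>2$ and use Sobolev's embedding.

The first bound in the next lemma extends \cite[Lemma 2]{HP} to oblique frames.

\begin{lemma}\label{samp}
For $s>1$ and $\eps\le1$ we have $\|\Se W\|\le C\eps^{1/2}\|W\|_{H^s}$. For $W\in L^2$ we have $\|\Se\Pe W\|=\eps^{1/2}\|\Pe W\|_{L^2}$.
\end{lemma}

\begin{proof}
The preimage under \eqref{slow} of a unit square is a parallelogram of area $\eps^{-3}$ and perimeter $O(\eps^{-2})$. It contains $O(\eps^{-3})$ grid points. By Sobolev's embedding and a partition of unity, the sum of $\sup|W|^2$ over the squares of a unit tiling is at most $C\|W\|^2_{H^s}$. This gives the first bound. The second is Parseval's identity for band-limited functions.
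\end{proof}

\begin{lemma}\label{osc}
If $\phi\in C([0,\tau_0])$, then $I[a,\phi]\to0$ uniformly as $|a|\to\infty$. For $0<\gamma\le1$ we have $|I[a,\phi]|\le C\jb{a}^{-\gamma}\|\phi\|_{C^{0,\gamma}}$.
\end{lemma}

\begin{proof}
Average the integral with its translate by $\pi/|a|$, which reverses the sign of the exponential.
\end{proof}

We use two notations for functions $g(\tau,\zeta)$, possibly depending on $\eps$. The bounds are required for every $N$, uniformly in $\tau\in[0,\tau_0]$ and small $\eps$:
\begin{align*}
g=\Oi(\phi)&\quad\text{means}\quad |g|\le C_N\jb\zeta^{-N}\phi(\zeta)\ \text{ a.e.},\\
g=\Ot(\theta)&\quad\text{means}\quad \|\jb\zeta^Ng\|_{L^2}\le C_N\theta.
\end{align*}
We shall often use that products have pointwise Fourier bounds:
\begin{equation}\label{prod}
|\widehat{g\tilde g}(\zeta)|\le C_N\jb\zeta^{-N}\|g\|_{H^N}\|\tilde g\|_{H^N}.
\end{equation}

We turn to the symbols of the lattice. Put
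\[
\mu=\eps\lambda,\qquad r=|\kappa|+|\mu|,\qquad k=\eps(\kappa e+\mu f),\qquad d_l=2\sin(k_l/2).
\]
Under \eqref{slow}, $\nabla_l$ becomes $\eps\nabla_l^\eps$, where $\nabla_l^\eps$ has the symbol
\begin{equation}\label{nab}
id_l/\eps=ie_l\kappa+i\eps f_l\lambda+O(\eps^2r^3),\qquad |d_l|/\eps\le Cr.
\end{equation}
For the polarizations $\nu=1,2$ define
\[
\omega_\nu=\sgn(\kappa)(d\cdot M_\nu d)^{1/2},\qquad
\Omega_\nu^\pm=\eps^{-3}(\pm\omega_\nu-\eps c\kappa),\qquad \Omega_\eps=\Omega_1^+ .
\]
The quantities $h_\nu=\eps^{-1}(k\cdot M_\nu k)^{1/2}$ are comparable to $r$. They satisfy $h_1^2=c^2\kappa^2+b^2\mu^2$ and
\[
h_2^2-c^2\kappa^2=Q:=g_0\kappa^2+2g_1\kappa\mu+g_2\mu^2,
\]
where $g_2=f\cdot M_2f$ and
\begin{equation}\label{coef}
\begin{gathered}
g_0=(c_2^2-c_1^2)(e_1^2-e_2^2),\qquad g_1=c^{-2}(c_1^4-c_2^4)e_1e_2,\\
g_1^2-g_0g_2=c^2(c_2^2-c_1^2)(f_1^2-f_2^2).
\end{gathered}
\end{equation}
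If $c_1\ne c_2$, then $g_0$ and $g_1$ do not both vanish.

\begin{lemma}\label{sym}
Let $\Delta_\eps=\eps^2b^4\lambda^4/[2c\kappa(h_1+c|\kappa|)^2]$ and $\vartheta=|\mu/\kappa|$. For $\eps\le1$ and almost every $\zeta$,
\begin{equation}\label{disp}
\Omega_\eps-\Omega=-\Delta_\eps-\frac{\eps\beta_1}{6c}\kappa^2\lambda+O(\eps^2\jb\zeta^5),
\end{equation}
\begin{equation}\label{nonres}
\begin{aligned}
\lambda^2/|\kappa|&\le C\jb\zeta^3\jb{\Omega},&\qquad \lambda^2/r&\le C\jb\zeta^3\jb{\Omega_\eps},\\
r/\eps^2&\le C\jb\zeta^3\jb{\Omega_\nu^-},& |Q|/(\eps^2r)&\le C\jb\zeta^3\jb{\Omega_2^+},
\end{aligned}
\end{equation}
and
\begin{equation}\label{pol}
\begin{aligned}
cd_l/\omega_1&=e_l+O\big(\min(1,\vartheta)+\eps^2\jb\zeta^2\big)\\
&=e_l+f_l\mu/\kappa+O\big(\min(\vartheta,\vartheta^2)+\eps^2\jb\zeta^2\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $|\omega_\nu|=\eps h_\nu-(24\eps h_\nu)^{-1}\sum_l(M_\nu)_{ll}k_l^4+O(|k|^5)$. This is Taylor's formula for $|k|\le1$, and it is trivial for $|k|\ge1$. Hence
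\begin{equation}\label{exp}
\sgn(\kappa)\,\Omega^\pm_\nu=\frac{\pm h_\nu-c|\kappa|}{\eps^2}\mp\frac{\sum_l(M_\nu)_{ll}(\kappa e_l+\mu f_l)^4}{24h_\nu}+O(\eps^2r^5).
\end{equation}
The last two terms are $O(\jb\zeta^3)$, which gives \eqref{nonres}.

For $\Omega_\eps$, the first fraction in \eqref{exp} equals
\[
\frac{b^2\lambda^2}{h_1+c|\kappa|}=\frac{b^2\lambda^2}{2c|\kappa|}-|\Delta_\eps|.
\]
The second fraction is homogeneous of degree three in $(\kappa,\mu)$ and smooth away from the origin. Its Taylor expansion in $\mu$ is $(\beta\kappa^4+4\beta_1\kappa^3\mu)/(24c|\kappa|)+O(\mu^2r)$. This gives \eqref{disp}.

Finally, \eqref{pol} follows from
\[
cd_l/\omega_1=(e_l+f_l\mu/\kappa)(1+b^2\vartheta^2/c^2)^{-1/2}+O(|k|^2).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Step 1. Decomposition}
Let $A=\Pi A$ be bounded in $C([0,\tau_0],H^N)$ for every $N$. In this step $A$ may depend on $\eps$ and need not solve \eqref{kp}.

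For $B=(B_1,B_2)$, define the profiles $J^\pm B$ whose $\nu$-th polarization has the Fourier transform
\[
c\,(d_1/\omega_\nu,\ d_2/\omega_\nu,\ \mp1)\,\hat B_\nu .
\]
These multipliers are real, even, and uniformly bounded. In the variables \eqref{slow}, the linear part of \eqref{fpu} acts on $J^\pm B$ by $\partial_\tau\hat B_\nu=-i\Omega^\pm_\nu\hat B_\nu$. A force $G$ splits as
\[
(0,0,G)=\frac1{2c}(J^-G-J^+G).
\]
Let $S_1,S_2$ be the strain components of $J^+A$. Define $G=\sum_l\nabla_l^\eps U_l'(S_l)$ and
\begin{equation}\label{B}
\hat B^+_\nu=e^{-i\tau\Omega_\nu^+}\hat A_\nu(0)-\frac1{2c}I[\Omega_\nu^+,\hat G_\nu],\qquad
\hat B^-_\nu=\frac1{2c}I[\Omega_\nu^-,\hat G_\nu].
\end{equation}
Put
\[
Z=J^+(B^+-A)+J^-B^-,\qquad w^+=\Se J^+A,\qquad \tilde w=w^++\Se Z .
\]
Then $Z$ is bounded in every $C([0,\tau_0],H^N)$, and $|\hat Z|$ is comparable to $|\hat B^+-\hat A|+|\hat B^-|$.

By construction, $\tilde w(0)=w^+(0)$, and $\tilde w$ solves the linear lattice equations with the force $\sum_l\nabla_lU_l'(u_l^+)$. Equivalently,
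\begin{equation}\label{app}
\dot{\tilde u}_l=\nabla_l\tilde p,\qquad \dot{\tilde p}=\sum_l\nabla_lV_l'(\tilde u_l)+{\rm Res},
\end{equation}
where ${\rm Res}=\sum_l\nabla_l[U_l'(u^+_l)-U_l'(\tilde u_l)]$.

\subsection{Step 2. Residual terms}
Let $z_\eps=\sup_\tau\|Z\|_{H^3}$. By Lemma \ref{samp}, \eqref{nab}, and the algebra property of $H^3$,
\begin{equation}\label{res}
\|{\rm Res}\|\le C_A\eps^{7/2}z_\eps,\qquad
\|\nabla_l\tilde p\|_{\ell^\infty}\le\eps^3\big(C\|\partial_\xi A\|_{L^\infty}+C_A(\eps+z_\eps)\big).
\end{equation}
Here $C_A$ may depend on high Sobolev norms of $A$, but $C$ does not depend on $A$.

\begin{lemma}\label{defect}
If $A$ solves \eqref{kp} with $\Ain\in\bigcap_NH^N$, then $J^+A\to J^0A$ in every $C([0,\tau_0],H^N)$, and $z_\eps\to0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{pol}, dominated convergence, and the compactness of $A([0,\tau_0])$ in $H^N$. By \eqref{prod} and \eqref{nab}, we then have $\hat G=\Oi(1)$ and $\hat G\to i\kappa\hat F$ for each $\zeta$, uniformly in $\tau$.

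Fix $\zeta$ with $\kappa\lambda\ne0$. Then $\Omega_\eps\to\Omega$ by \eqref{disp}. Comparing \eqref{B} with \eqref{duh} gives $\Pi\hat B^+\to\hat A$, uniformly in $\tau$. By \eqref{nonres}, $|\Omega^-_\nu|\to\infty$. If $c_1\ne c_2$, then also $|\Omega_2^+|\to\infty$, because $(g_0,g_1)\ne0$. Lemma \ref{osc} shows that $\hat B^-$ and $(1-\Pi)\hat B^+$ tend to zero uniformly in $\tau$.

Since $\sup_\tau|\hat Z|\le C|\hat A_{\rm in}|+\Oi(1)$, dominated convergence gives $z_\eps\to0$.
\end{proof}

\subsection{Step 3. Energy estimates}

\begin{lemma}\label{energy}
There are $\delta_0,C>0$, depending only on $V_1$, with the following property. Let $\tilde w\in C^1([0,T],\ell^2)$ satisfy \eqref{app} with some residual, and let $\sup_t\|\tilde w\|\le\delta_0$. Then every solution of \eqref{fpu} with $\|w(0)\|\le\delta_0$ is global, and
\[
\sup_{[0,T]}\|w-\tilde w\|\le C\Big(\|w(0)-\tilde w(0)\|+\int_0^T\|{\rm Res}\|\,dt\Big)\exp\Big(C\int_0^T\sum_l\|\nabla_l\tilde p\|_{\ell^\infty}dt\Big).
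\]
\end{lemma}

\begin{proof}
The conserved energy $\frac12\|p\|^2+\sum_{l,z}V_l(u_l)$ is comparable to $\|w\|^2$ near zero. Hence $\|w(t)\|\le C\delta_0$ for all $t$. For small $\delta_0$, the relative energy
\[
E=\tfrac12\|p-\tilde p\|^2+\sum_{l,z}\big[V_l(u_l)-V_l(\tilde u_l)-V_l'(\tilde u_l)\cdot(u_l-\tilde u_l)\big]
\]
is therefore comparable to $\|w-\tilde w\|^2$. Summation by parts gives
\[
\dot E=-\sum_z(p-\tilde p)\cdot{\rm Res}+\sum_{l,z}\nabla_l\tilde p\cdot\big[V_l'(u_l)-V_l'(\tilde u_l)-V_l''(\tilde u_l)(u_l-\tilde u_l)\big].
\]
The last bracket equals $U_l'(u_l-\tilde u_l)$, which is quadratic. Thus
\[
|\dot E|\le C\|{\rm Res}\|E^{1/2}+C\sum_l\|\nabla_l\tilde p\|_{\ell^\infty}E,
\]
and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Step 4. Bound on the approximation error}
Suppose that $\|w(0)\|\le\delta_0$ and that $\eps$ is small. Lemma \ref{energy} and \eqref{res} give, for $0\le t\le\tau_0\eps^{-3}$,
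\begin{equation}\label{upper}
\begin{aligned}
\|w(t)-w^+(t)\|\le{}& C\big(\|w(0)-w^+(0)\|+C_A\eps^{1/2}z_\eps\big)\\
&\times\exp\Big(C\int_0^{\tau_0}\|\partial_\xi A\|_{L^\infty}d\tau+C_A(\eps+z_\eps)\Big).
\end{aligned}
\end{equation}
If $\Ain\in\bigcap_NH^N$, Lemma \ref{defect} now yields the theorem for one wave, with
\[
C_1=C\exp\Big(C\int_0^{\tau_0}\|\partial_\xi A\|_{L^\infty}d\tau\Big).
\]
The constant $C_A$ has disappeared in the limit.

For general $\Ain\in H^s$, take $\Ain^n\in\bigcap_N\Pi H^N$ converging to $\Ain$ in $H^s$. Let $A^n$ be the corresponding solutions and $C_1^n$ their constants. By Lemma \ref{samp},
\[
\limsup_{\eps\to0}\Err^*\le C_1^n\Big(\limsup_{\eps\to0}\Err(0)+C\|\Ain-\Ain^n\|_{H^s}\Big)+C\sup_\tau\|A-A^n\|_{H^s}.
\]
By Proposition \ref{wp}, $C_1^n$ converges and the last term tends to zero. Letting $n\to\infty$ proves the theorem for one wave.

For several waves, the same density argument reduces the claim to smooth data. Apply Lemma \ref{energy} to the sum of the states $\tilde w^{(j)}$ constructed for the individual waves. It suffices to show that the cross terms contribute $o(\eps^{1/2})$ to $\int\|{\rm Res}\|\,dt$.

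By the discrete Leibniz rule, each cross term is a product of a component of $\nabla_l\tilde u_l^{(j)}$ and a shifted component of $\tilde u_l^{(j')}$, with $j\neq j'$. After division by $\eps^3$ and $\eps^2$, respectively, these factors are samples of profiles that converge in $C([0,\tau_0],H^2)$. Replace the profiles by fixed, smooth, compactly supported ones within distance $\delta$. By Lemma \ref{samp}, this changes the integral by at most $C\delta\eps^{1/2}$.

The new factors are supported within distance $C_\delta\eps^{-2}$ of $v^{(j)}t$ and $v^{(j')}t$. Since $v^{(j)}\ne v^{(j')}$, their product vanishes for $t\ge C'_\delta\eps^{-2}$. It therefore contributes $O(\eps^{3/2})$. As $\delta$ is arbitrary, Theorem \ref{thm1} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
We use a category argument familiar from the Euler equations \cite{Li}. For data in $H^s$, $s>1$, inserting $\Pe$ changes $w_\eps^{\rm KP}$ by $o(\eps^{1/2})$.

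Fix such a datum and an integer $n$. We combine Theorem \ref{thm1} for this datum, the identity in Lemma \ref{samp}, and the continuity of the flow of \eqref{kp} in $L^2$. They give an open $L^2$ ball around the datum such that, for every $\Ain$ in the ball, $\Err(0)\to0$ implies $\limsup\Err^*<1/n$ for $\tau_0=n$. Let $\mathcal G_n$ be the union of these balls. It is open and dense, and $\mathcal G=\bigcap_n\mathcal G_n$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Put $\theta_0=\eps^{1/2}$, $\theta_1=\eps^{3/2}$, and $\theta_2=\theta_3=\eps^2$. Let $\gamma=1/2$ if $m=0$, and $\gamma=1$ otherwise. For $m=0$ we set $\Gamma_0=\Gamma=0$.

\subsection{Step 1. Low frequencies of the KP-II solution}

\begin{lemma}\label{low}
If $m\le2$, then $\hat A=\Oi(1)$ and $\hat A=\Oi(|\kappa/\lambda|^m)$. As functions of $\tau$ with values in any $H^N$:
\begin{itemize}
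\item $A$ is H\"older continuous with exponent $\gamma$;
\item $A$ is $C^1$ and $D$ is continuous if $m\ge1$;
\item $D$ is $C^1$ if $m\ge2$.
\end{itemize}
Moreover, $\sup_\tau\|J^+A-J^1_\eps A\|_{H^N}=O(\theta_m)$.
\end{lemma}

\begin{proof}
For $m=3$, everything follows from the definition of the class, the inequality $|\lambda/\kappa|\le1+\lambda^2/\kappa^2$, and \eqref{pol}.

Let $m\le2$, so that $\hat A_{\rm in}=\Oi(|\kappa|^m)$. By \eqref{prod}, $\hat F=\Oi(1)$. Then \eqref{duh} gives $\hat A=\Oi(1)$, and $\hat A=\Oi(|\kappa|)$ if $m\ge1$.

For $m=0$, \eqref{duh} also gives
\[
\hat A(\tau+\delta)-\hat A(\tau)=\Oi(\min(1,\delta/|\kappa|)),
\]
which is $\Ot(\delta^{1/2})$. For $m\ge1$, both $\partial_\tau\hat A$ and $\hat D$ are $\Oi(1)$. They are continuous in $\tau$ for almost every $\zeta$, hence continuous in $H^N$. In particular $\partial_\tau\hat F=\Oi(1)$. For $m=2$, Lemma \ref{osc} and \eqref{nonres} now give
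\[
\hat A=\Oi\big(\kappa^2+|\kappa|\jb\Omega^{-1}\big)=\Oi(\kappa^2/\lambda^2),
\]
and hence $\partial_\tau\hat D=\Oi(1)$.

By \eqref{pol}, the Fourier transform of $J^+A-J^1_\eps A$ is $\Oi(\eps^m\min(1,\vartheta)+\eps^2)$ for $m\le2$. Since $\int\min(1,\vartheta)^2d\kappa=4\eps|\lambda|$, it is $\Ot(\theta_m)$.
\end{proof}

\subsection{Step 2. Residual terms}
By Lemma \ref{low}, $S_l=e_lA+\eps f_lD+O(\theta_m)$ in every $H^N$. Since $U_l'$ is quadratic, \eqref{prod} and \eqref{nab} give
\begin{equation}\label{G}
\hat G=i\kappa\hat F+\eps\hat\Gamma_0+\Oi(\theta_m),\qquad \hat\Gamma_0=\Oi(1).
\end{equation}
In configuration (S) we have $\beta_1=0$ and $\Gamma_0=\Gamma=0$. Indeed, in the first case $e_l^2f_l=0$ for both $l$. In the second case $e_1^2f_1=-e_2^2f_2$, and $U_1'=U_2'$ on the line spanned by $(1,1)$.

The difference $Y=\Pi\hat B^+-\hat A$ vanishes at $\tau=0$ and satisfies
\[
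\partial_\tau Y=-i\Omega_\eps Y-i(\Omega_\eps-\Omega)\hat A-\frac1{2c}\Pi(\hat G-i\kappa\hat F).
\]
By \eqref{disp} and \eqref{G},
\begin{equation}\label{Y}
Y=T[A]-\frac{\eps}{2c}I[\Omega_\eps,\hat\Gamma]+\Ot(\theta_m),\qquad T[A]:=i\Delta_\eps I[\Omega_\eps,\hat A].
\end{equation}
If $m\le2$, the remainder is even $\Oi(\theta_m)$, and $\hat\Gamma=\Oi(1)$.

\begin{lemma}\label{T}
We have $T[A]=\Ot(\eps^{(2m+1)/3})$ for $m\le2$, and $T[A]=\Ot(\eps^2)$ for $m=3$.
\end{lemma}

\begin{proof}
Put $\Lambda=\eps^2\lambda^4/|\kappa|^3$, so that $|\Delta_\eps|\le C\Lambda$. The substitution $\kappa=\eps^{2/3}|\lambda|^{4/3}\ell$ gives
\begin{equation}\label{int}
\int_\R\min(1,\Lambda)^2|\kappa/\lambda|^{2j}d\kappa=C_j\,\eps^{(4j+2)/3}|\lambda|^{(2j+4)/3},\qquad j=0,1,2.
\end{equation}

Let $m\le2$. Where $\Lambda\le1$, Lemma \ref{low} gives $T[A]=\Oi(\Lambda|\kappa/\lambda|^m)$. Where $\Lambda\ge1$, we have $\kappa^2\le\eps^{4/3}|\lambda|^{8/3}$, so \eqref{disp} becomes $\Omega_\eps-\Omega=-\Delta_\eps+O(\eps^2\jb\zeta^5)$. Consequently, any solution $\hat\phi=\Ot(1)$ of $\partial_\tau\hat\phi=-i\Omega\hat\phi+\hat n$ satisfies
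\begin{equation}\label{zone}
T[\phi]=e^{-i\tau\Omega_\eps}\hat\phi(0)+I[\Omega_\eps,\hat n]-\hat\phi+\Ot(\eps^2)\qquad\text{on }\{\Lambda\ge1\}.
\end{equation}
Take $\phi=A$ and $\hat n=-i\kappa\Pi\hat F/(2c)$. For $m\le1$, the first three terms are $\Oi(|\kappa/\lambda|^m)$. For $m=2$, Lemma \ref{osc} and \eqref{nonres} give
\[
I[\Omega_\eps,\hat n]=\Oi(|\kappa|r/\lambda^2)=\Oi(\kappa^2/\lambda^2+\eps^{5/3})\qquad\text{on }\{\Lambda\ge1\}.
\]
The claim for $m\le2$ now follows from \eqref{int}.

Let $m=3$. By \eqref{nonres}, $|\Delta_\eps|\jb{\Omega_\eps}^{-1}\le C\eps^2\jb\zeta^3\lambda^2/\kappa^2$. Integration by parts gives
\[
|T[A]|\le C\eps^2\jb\zeta^3\frac{\lambda^2}{\kappa^2}\Big(|\hat A_{\rm in}|+\int_0^{\tau_0}|\partial_\tau\hat A|\,d\tau\Big)=\Ot(\eps^2).\qedhere
\]
\end{proof}

\subsection{Step 3. Upper bound on the approximation error}
In every case $\theta_m\le\eps^\rho$, and $\eps\le\eps^\rho$ outside (S). By Lemma \ref{low} and \eqref{upper}, part (a) follows once we show that $\hat Z=\Ot(\eps^\rho)$.

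By \eqref{Y} and Lemma \ref{T}, $Y=\Ot(\eps^\rho)$. In the remaining components of \eqref{B}, we may replace $\hat G$ by $i\kappa\hat F$ at the cost of $\Oi(\eps^\rho)$. By Lemmas \ref{osc} and \ref{low} and by \eqref{nonres},
\[
\kappa I[\Omega^-_\nu,\hat F_\nu]=\Oi\big(|\kappa|(\eps^2/r)^{\gamma}\big)=\Oi(\eps^{2\gamma}),
\]
and $2\gamma\ge\rho$. This settles $B^-$.

It remains to estimate $X=\kappa I[\Omega_2^+,\hat F_2]$ when $c_1\ne c_2$. Here $F_2=\frac12\alpha_2e_2^3A_1^2$, so we may assume that $\alpha_2e_2\ne0$. This excludes (S). Fix a large $L$. On $\{|\kappa|\le L|\mu|\}$, the trivial bound $X=\Oi(|\kappa|)$ gives $\Ot(\eps^{3/2})$. On the complement there are two cases.
\begin{itemize}
\item If $g_0\neq0$, then $|Q|\ge C^{-1}r^2$, so $X=\Oi(\eps^{2\gamma})$.
\item If $g_0=0$, we are in (D), and $|Q|\ge C^{-1}r|\mu|$. Hence $X=\Oi(\jb{\lambda/\eps}^{-\gamma})$. This is $\Ot(\eps^{1/2})$ for $m\ge1$, and $\Ot(\eps^{1/2}|\log\eps|^{1/2})$ for $m=0$.
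\end{itemize}
All these bounds are $\Ot(\eps^\rho)$. This proves (a).

\subsection{Step 4. Lower bound on the approximation error}

\begin{lemma}\label{lower}
For each $K>0$ there is $C>0$ such that the following holds for small $\eps$. If $w$ solves \eqref{fpu} on $[0,\tau_0\eps^{-3}]$ and $\delta:=\eps^{-1/2}\sup_t\|w-w^+\|\le1$, then
\[
\sup_\tau\|\hat Z\|_{L^2(|\zeta|\le K)}\le C(\delta+\eps^2).
\]
\end{lemma}

\begin{proof}
The difference $w-\tilde w$ solves the linear lattice equations with the force $\sum_l\nabla_l[U_l'(u_l)-U_l'(u_l^+)]$. Its initial norm is at most $\eps^{1/2}\delta$. By the Cauchy--Schwarz inequality, each bracket has $\ell^1$ norm at most $C\eps\delta$.

Let $\chi$ be the lattice Fourier projection onto the wave vectors $k$ with $|\zeta|\le K$. This set has area $O(\eps^3)$, and $|d_l|\le C\eps$ on it. So the projected force has $\ell^2$ norm at most $C\eps\cdot\eps^{3/2}\cdot\eps\delta$. The linear flow commutes with $\chi$ and conserves a norm equivalent to $\|\cdot\|$. Hence $\|\chi(w-\tilde w)\|\le C\eps^{1/2}\delta$, and therefore $\|\chi\Se Z\|\le C\eps^{1/2}\delta$.

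Finally, $\|(1-\Pe)Z\|_{H^2}\le C\eps^2\|Z\|_{H^4}$. Lemma \ref{samp}, applied separately to $\Pe Z$ and $(1-\Pe)Z$, gives the claim.
\end{proof}

In all cases of (b) we have $\theta_m+\eps^2=o(\eps^\rho)$. By Lemmas \ref{low} and \ref{lower}, it suffices to find $\tau$ and $K$ such that
\begin{equation}\label{goal}
\liminf_{\eps\to0}\eps^{-\rho}\|\hat Z(\tau)\|_{L^2(|\zeta|\le K)}>0 .
\end{equation}
There are three mechanisms.

\smallskip
\noindent{\em Low frequencies.} This covers $m=0$, $m=1$ outside (D), and (S) with $m=2$. In these cases $\rho=(2m+1)/3$. Fix $\ell,\lambda\neq0$, put $\kappa=\eps^{2/3}\ell$, and let $\eps\to0$. Then $|\Omega|,|\Omega_\eps|\to\infty$, and
\[
\Delta_\eps\to\Delta:=\frac{b^4\lambda^4}{8c^3\ell^3},\qquad \Omega_\eps-\Omega\to-\Delta .
\]
By \eqref{Y}, $Y=T[A]+o(|\kappa|^m)$.

For $m\le1$, \eqref{duh} and Lemma \ref{osc} give, uniformly in $\tau$,
\[
\kappa^{-m}e^{i\tau\Omega}\hat A(\tau)\to\psi_m(\lambda):=\partial_\kappa^m\hat A_{\rm in}(0,\lambda).
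\]
By the definition of the class, $\psi_m\not\equiv0$. For $m=2$, one integration by parts in \eqref{duh} gives
\[
\kappa^{-2}e^{i\tau\Omega}\hat A(\tau)=\psi_2(\lambda)-e^{i\tau\Omega}\frac{\Pi\hat F(\tau,0,\lambda)}{b^2\lambda^2}+o(1),
\]
where
\[
\psi_2(\lambda)=\frac12\partial_\kappa^2\hat A_{\rm in}(0,\lambda)+\frac{\Pi\hat F(0,0,\lambda)}{b^2\lambda^2}.
\]
We used Lemma \ref{osc} for $\partial_\tau\hat F$, which is jointly continuous in $(\tau,\zeta)$ because $\partial_\tau F\in C([0,\tau_0],L^1)$. The first component of $\hat F(0,0,0)$ is a nonzero multiple of $\alpha_1\|\Ain\|_{L^2}^2$. So $\psi_2$ is unbounded near $\lambda=0$, and in particular $\psi_2\not\equiv0$. The oscillating term contributes $o(\kappa^2)$ to $T[A]$, again by Lemma \ref{osc}.

In all three cases,
\[
|\kappa|^{-m}|Y(\tau_0)|\to|1-e^{-i\tau_0\Delta}|\,|\psi_m(\lambda)|.
\]
Since $|\kappa|^{2m}d\kappa=\eps^{2\rho}|\ell|^{2m}d\ell$, Fatou's lemma gives \eqref{goal} for large $K$.

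\smallskip
\noindent{\em Radiation into the other polarization.} This covers (D) with $m\ge1$. Fix $\kappa\ne0$ and $\ell$, and put $\lambda=\eps\ell$. By \eqref{exp}, $\Omega_2^+\to g_1\ell/c-\beta\kappa^3/(24c)$. By \eqref{G},
\[
|\hat B_2^+(\tau_0)|\to\frac{|\kappa|}{2c}\,\Big|\int_0^{\tau_0}e^{i\sigma g_1\ell/c}\,e^{-i\sigma\beta\kappa^3/(24c)}\hat F_2(\sigma,\kappa,0)\,d\sigma\Big| .
\]
We have $g_1\ne0$ and $\hat F_2(0,0,0)\neq0$. So for small $\kappa\ne0$ the integral, as a function of $\ell$, is the Fourier transform of a nonzero function. Since $d\lambda=\eps\,d\ell$, Fatou's lemma gives \eqref{goal} with $\rho=1/2$.

\smallskip
\noindent{\em Lack of reflection symmetry.} This covers (G) with $m\ge2$. By \eqref{Y}, Lemma \ref{T}, and dominated convergence,
\[
\eps^{-1}Y(\tau)\to-\frac1{2c}I[\Omega,\hat\Gamma](\tau)\qquad\text{in }L^2 .
\]
Moreover $\tau^{-1}I[\Omega,\hat\Gamma](\tau)\to\hat\Gamma(0)$ in $L^2$ as $\tau\to0$. It thus suffices to show that $\Gamma(0)\ne0$.

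At $\tau=0$, the function $\Pi\hat\Gamma_0$ is continuous. On the line $\kappa=0$ it equals $i\lambda\hat F^\perp$, which is nonzero for small $\lambda\neq0$. If $\Gamma(0)=0$, then \eqref{Gamma} forces $|\hat A_{\rm in}|\ge C^{-1}\kappa^{-2}$ near such a point. This contradicts $\Ain\in L^2$, and so \eqref{goal} holds with $\rho=1$.

\smallskip
Finally, for $c_1\ne c_2$ we have $F^\perp=(\alpha_1e_1^2f_1A_1^2,0)$, which gives the last assertion of Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec5}

\subsection{Step 1. The corrector}
By Lemma \ref{low}, $\Gamma\in C([0,\tau_0],H^N)$ for all $N$. The matrix $\Pi P''(A)\Pi$ is symmetric, and the dispersive part of \eqref{lkp} is a skew-adjoint Fourier multiplier. The usual energy estimates for linear symmetric systems give a solution $A^{(1)}$ in every $C([0,\tau_0],H^N)$.

By \eqref{Gamma} and \eqref{prod}, we have $\partial_\tau\hat A^{(1)}=-i\Omega\hat A^{(1)}+\hat n$ with
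\[
\hat n=\Oi(|\kappa|)-\frac{i\lambda}{2c}\hat F^\perp+\kappa^2\,\Ot(1),\qquad \hat F^\perp,\ \partial_\tau\hat F^\perp=\Oi(1).
\]
Lemma \ref{osc} and \eqref{nonres} yield
\begin{equation}\label{A1}
\begin{aligned}
\hat A^{(1)}=I[\Omega,\hat n]&=\Oi(|\kappa/\lambda|)+\kappa^2\,\Ot(1),\\
I[\Omega_\eps,\hat n]&=\Oi(|\kappa/\lambda|+\eps)+\kappa^2\,\Ot(1).
\end{aligned}
\end{equation}
This has three consequences.
\begin{itemize}
\item $\partial_\tau\hat A^{(1)}=\Ot(1)$.
\item $J^+A^{(1)}-J^0A^{(1)}=O(\eps)$ in every $H^N$, by \eqref{pol}.
\item $T[A^{(1)}]=\Ot(\eps)$. This follows as in Lemma \ref{T}, from \eqref{zone}, from \eqref{int} with $j=1$, and from $\min(1,\Lambda)\kappa^2\le\eps^{4/3}|\lambda|^{8/3}$.
\end{itemize}

\subsection{Step 2. Residual terms}
Apply the decomposition of Section \ref{sec3} to $A^\eps=A+\eps A^{(1)}$. Then $J^+A^\eps=J^1_\eps A+\eps J^0A^{(1)}+O(\eps^2)$ in every $H^N$. Consequently,
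\[
\hat G=\hat G_*+\Oi(\eps^2),\qquad G_*=\partial_\xi F+\eps\Gamma_0+\eps\partial_\xi\big(P''(A)A^{(1)}\big).
\]
Repeat the derivation of \eqref{Y}. Now \eqref{lkp} cancels the term containing $\Gamma$, and we obtain
\[
\Pi\hat B^+-\hat A^\eps=T[A]+\eps T[A^{(1)}]+\Ot(\eps^2)=\Ot(\eps^\rho).
\]

The functions $A$, $D$, and $A^{(1)}$ are Lipschitz in $\tau$ with values in $H^N$. Hence $\hat G_*$ and $\partial_\tau\hat G_*$ are $\Oi(r)$. Lemma \ref{osc} and \eqref{nonres} give $\hat B^-=\Oi(\eps^2)$. For $c_1\ne c_2$ they also give
\[
\hat B_2^+=\Oi\big(r\jb{Q/(\eps^2r)}^{-1}+\eps^2\big).
\]

By \eqref{coef} and the hypotheses on $e$, the form $Q$ is nondegenerate and $g_0\neq0$. If $Q$ is definite, then $\hat B_2^+=\Oi(\eps^2)$. Otherwise $Q=g_0(\kappa-a_1\mu)(\kappa-a_2\mu)$ with real $a_1\ne a_2$. At each point, one of the two factors has modulus at least $r/C$. Since $r\le|\kappa-a_j\mu|+C|\mu|$, we get
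\[
\hat B_2^+=\Oi\Big(\eps^2+\eps\sum_{j=1,2}\jb{\eps^{-2}(\kappa-a_j\mu)}^{-1}\Big).
\]
Integrating first in $\kappa$ shows that this is $\Ot(\eps^2)$.

\subsection{Step 3. Bound on the approximation error}
We have shown that $z_\eps=O(\eps^\rho)$ and $\|w^+-w_\eps^{\rm KP}\|=O(\eps^{5/2})$. The theorem follows from \eqref{upper}. \qed

\section{Conclusion}\label{sec6}

The KP-II approximation holds for the vector FPU system in all directions and for all spring constants, which answers the question raised in \cite{HP}. Conditions on antiderivatives affect only the rate of convergence. That rate is limited by three effects: longitudinal frequencies of size $\eps^{2/3}$, the lack of reflection symmetry in oblique directions, and radiation into the second polarization along the diagonal.

We have not proved convergence for every profile in $L^2(\R^2)$, which would be the planar analogue of \cite{KL}. Corollary \ref{cor} gives it only on a dense $G_\delta$ set. The obstacle is the norm of $\partial_\xi A$ in \eqref{upper}. Removing it appears to require dispersive estimates for both polarizations on the whole Brillouin zone. We also leave open the lower bounds not listed in Theorem \ref{thm2}(b), and the best corrected approximation in the eight directions excluded from Theorem \ref{thm3} when $c_1\neq c_2$.

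\begin{thebibliography}{99}

\bibitem{BYL} W. Ben Youssef and D. Lannes, The long wave limit for a general class of 2D quasilinear hyperbolic problems, Comm. Partial Differential Equations 27 (2002), 979--1020.

\bibitem{B} J. Bourgain, On the Cauchy problem for the Kadomtsev--Petviashvili equation, Geom. Funct. Anal. 3 (1993), 315--341.

\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{DEWZ} D. B. Duncan, J. C. Eilbeck, C. H. Walshaw, and V. E. Zakharov, Solitary waves on a strongly anisotropic KP lattice, Phys. Lett. A 158 (1991), 107--111.

\bibitem{GS} T. Gallay and G. Schneider, KP description of unidirectional long waves. The model case, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 885--898.

\bibitem{GP} M. Gallone and S. Pasquali, Metastability phenomena in two-dimensional rectangular lattices with nearest-neighbour interaction, Nonlinearity 34 (2021), 4983--5044.

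\bibitem{Ha} M. Hadac, Well-posedness for the Kadomtsev--Petviashvili II equation and generalisations, Trans. Amer. Math. Soc. 360 (2008), 6555--6572.

\bibitem{HJ} Y. Hong and J. Jang, Long-time Korteweg--de Vries approximation for the Fermi--Pasta--Ulam--Tsingou system, arXiv:2609.30668.

\bibitem{HKY} Y. Hong, C. Kwak, and C. Yang, On the Korteweg--de Vries limit for the Fermi--Pasta--Ulam system, Arch. Ration. Mech. Anal. 240 (2021), 1091--1145.

\bibitem{HP} N. Hristov and D. E. Pelinovsky, Justification of the KP-II approximation in dynamics of two-dimensional FPU systems, Z. Angew. Math. Phys. 73 (2022), 213; arXiv:2111.03499.

\bibitem{KL} H. Koch and R. Liu, The Fermi--Pasta--Ulam system and the Korteweg--de Vries equation: a low-regularity continuum limit, arXiv:2609.27190.

\bibitem{LS} D. Lannes and J.-C. Saut, Weakly transverse Boussinesq systems and the Kadomtsev--Petviashvili approximation, Nonlinearity 19 (2006), 2853--2875.

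\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics}, Vol. 1, Oxford University Press, 1996.

\bibitem{MST} L. Molinet, J.-C. Saut, and N. Tzvetkov, Global well-posedness for the KP-II equation on the background of a non-localized solution, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 653--676.

\bibitem{PS} D. E. Pelinovsky and G. Schneider, KP-II approximation for a scalar Fermi--Pasta--Ulam system on a 2D square lattice, SIAM J. Appl. Math. 83 (2023), 79--98.

\bibitem{Sa} J.-C. Saut, Remarks on the generalized Kadomtsev--Petviashvili equations, Indiana Univ. Math. J. 42 (1993), 1011--1026.

\bibitem{SW} G. Schneider and C. E. Wayne, Counter-propagating waves on fluid surfaces and the continuum limit of the Fermi--Pasta--Ulam model, in \emph{International Conference on Differential Equations (Berlin, 1999)}, World Scientific, 2000, 390--404.

\bibitem{Y} Y. Yamazaki, Linear asymptotic stability of line solitary waves in two-dimensional Fermi--Pasta--Ulam lattices, arXiv:2612.03489.

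\end{thebibliography}

\end{document}
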